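\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sminus}{\smallsetminus}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Self-linking number as a winding number]
{Self-linking number of a real algebraic link\\ as a winding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viro's self-linking number of a nonsingular real algebraic curve in
projective 3-space is identified with the degree of a 1-cycle on a circle.
The cycle records how chords of the curve turn while a plane rotates about a
line. This gives a short proof of invariance under rigid isotopy, without
Reidemeister moves.
\end{abstract}

\maketitle

\section{Introduction}

The writhe of a classical knot diagram depends on the projection. Viro
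\cite{V1} discovered that for a real algebraic link this dependence disappears
if the solitary double points of the projection are also counted, with suitable
signs. The resulting \emph{self-linking number}, later renamed the encomplexed
writhe, is invariant under rigid isotopy. In this note I prove Viro's theorem
by counting how many times a few paths go around a circle.

Three approaches to the theorem are known to me. The one outlined in \cite{V1}
and developed in \cite{V2} makes the isotopy generic, decomposes it into local
moves of five kinds, and checks each kind. It rests on the completeness of the
list of moves and on a normal form for the first move. Ekholm \cite{E} pushes
the complex curve off $\R P^3$ along a normal field and intersects it with a
4-chain in $\C P^3$. He adds a framed self-linking number, proves that the sum
is independent of the field, and then compares it with the diagrammatic
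definition. Agostini and Kummer \cite{AK} obtain the number, under a hypothesis
on the linear system, as the degree of a projection of a secant variety,
oriented by means of an Ulrich sheaf. The last two approaches also give results
that are not pursued here, in higher dimensions and over other fields
respectively.

The proof below consists of a count of pairs of points near a ramification
point, two determinants, and the implicit function theorem. The isotopy is
never perturbed, and no degenerate projection is examined.

Its starting point is the classical expression of the linking number through
rotation of horizontal chords, which underlies the Kontsevich integral
\cite{K}; see \cite[\S1, Example~2]{CD}. The view of Viro's number as a degree
is taken from \cite{AK}, and the cycle used here may be regarded as a
one-dimensional slice of the secant construction. Following imaginary points
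along a real pencil is a familiar device for plane curves \cite{O}, and pencils
of planes are applied to algebraic links in \cite{MO}. What I add is that
conjugate pairs, taken with weight $-1$, close up the classical chord paths
into a cycle whose degree is Viro's number.

Sections \ref{s2} and \ref{s3} explain the idea. The proof is in Section
\ref{s4} and does not depend on them.

\section{Chords of a nonalgebraic knot}\label{s2}

Sweep an oriented knot in $\R^3$ by a generic family of parallel planes, and in
each plane join the points of the knot in pairs. Give such a chord the weight
$+1$ if the knot crosses the plane in the same direction at its two ends, and
$-1$ otherwise. As the plane moves, the direction of each chord describes a
path in the circle of directions parallel to the planes. The crossings of the
projection along such a direction are the passages of the paths through it. The
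writhe is the number of passages, counted with signs and weights.

If the weighted paths formed a cycle, this number would be the same for all
directions. To see why they do not, look at a maximum of the knot, where two
points $a$ and $b$ merge and vanish. The chords joining $a$ and $b$ to a third
point have the same limit and opposite weights, so the ends of their paths
cancel. But the path of the chord $ab$, which has weight $-1$, stops at the
tangent direction and has no continuation.

\section{How algebraicity closes up the paths}\label{s3}

On an algebraic curve the points $a$ and $b$ survive the maximum as a pair of
complex conjugate points. The line through them is still real, and it starts
from the tangent line at which the real chord stopped. If it keeps the weight
$-1$, the loose end disappears. Passages of the new paths through a direction
are the solitary double points of the corresponding projection.

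In projective space the parallel planes become the planes through a line, and
the circle of directions becomes the real part of that line. To compare two
centers of projection, we take the line joining them.

\section{Invariance for real algebraic projective links}\label{s4}

\subsection*{Definitions and the theorem}
Fix an orientation of $\R P^3$. Let $A$ be a nonsingular real algebraic curve
in projective 3-space, possibly reducible, with real point set $\R A$ and
complex point set $\C A$. Orient the components of $\R A$ arbitrarily.

Call a point $c\in\R P^3\sminus\R A$ \emph{generic} for $A$ if the projection
$p_c\colon\C A\to\C P^2$ from $c$ is an immersion whose only multiple points
are transversal double points. As in \cite{V1}, the definition relies on the
classical fact that generic points exist
(cf.\ \cite[IV.3]{H}).\footnote{An easier fact would do. We count pairs of
points with the same image, so triple points could be allowed throughout. The
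other conditions hold if $c$ is neither on a tangent line nor a critical value
of the map $(a,b,q)\mapsto q$, where $a\ne b$ are in $\C A$ and $q$ is on the
line $ab$. By Sard's theorem the excluded points lie in a proper subvariety of
$\C P^3$, and such a subvariety cannot contain $\R P^3$.}

By a \emph{chord} I mean an unordered pair $\{a,b\}$ of distinct points of
$\C A$ which either lie on the same component of $\R A$ or are conjugate to
each other. The line $L=ab$ is then real. The chords whose lines pass through a
generic point $c$ correspond to the self-crossings of components and to the
solitary double points of the projection. Their \emph{local writhes} are
defined in \cite{V1} as follows; the first rule is due to Drobotukhina
\cite{D}.

\begin{itemize}
\item If $a$ and $b$ are real, take a positively oriented affine chart
containing them, and positive tangent vectors $v$, $w$ of $\R A$ at $a$, $b$.
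The local writhe is the sign of $\det(v,\,b-a,\,w)$.
\item If $b=\bar a$, orient $\R L$ as the boundary of the half of
$\C L\sminus\R L$ containing $a$. Orient $\R P^2$ near $p_c(a)$ so that its
intersection number in $\C P^2$ with the image of the branch through $a$ is
$+1$. View $\R P^2$ as a plane in $\R P^3\sminus c$. The local writhe is its
intersection number with $\R L$.
\end{itemize}
Neither sign depends on the choices.\footnote{The first determinant equals
$\det(a,v,b,w)$ for the lifts of the branches to $\{1\}\times\R^3\subset\R^4$.
Rescaling a lift multiplies it by a square, and it is unchanged if the branches
are exchanged or both reversed. In the second rule, exchanging $a$ and $\bar a$
reverses both orientations.} The \emph{self-linking number} $\slk(A,c)$ is the
sum of the local writhes of all chords whose lines pass through $c$.

A \emph{rigid isotopy} is an isotopy formed by a continuous family $A_t$ of
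nonsingular real algebraic curves. We use only that the submanifold $\C A_t$
depends continuously on $t$ in the $C^1$ topology.\footnote{This holds for any
path in the space of nonsingular curves of a given degree. Near a point of
$\C A_{t_0}$ the neighboring curves project with degree one onto a disk in the
tangent line. So they are graphs of holomorphic maps, and for these uniform
convergence implies convergence of derivatives.}

\begin{thm}[Viro]\label{main}
The number $\slk(A,c)$ is the same for all generic $c$ and is invariant under
rigid isotopy. In particular, if $A_1$ and $A_2$ are rigidly isotopic and $c$
is generic for both, then $\slk(A_1,c)=\slk(A_2,c)$.
\end{thm}

\subsection*{The chain of chords}
Let $\ell$ be any real line with $\C\ell\cap\C A=\varnothing$. Choose real
homogeneous coordinates in which $\ell=\{x_0=x_1=0\}$ and the affine chart
$(x,y,z)=(x_1,x_2,x_3)/x_0$ is positively oriented. The planes through $\ell$
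define a map
\[
f=(x_0:x_1)\colon\C A\to\C P^1 .
\]
No component of $\C A$ lies in one of these planes, for it would meet $\C\ell$.
Hence $f$ is a branched covering. Orient the circles $\R P^1$ and $\R\ell$ by
counterclockwise rotation of $(x_0,x_1)$ and of $(x_2,x_3)$ respectively. At a
noncritical point $a\in\R A$, let $\eps(a)=\pm1$ be the local degree of
$f\colon\R A\to\R P^1$.

The line of a chord $\{a,b\}$ meets $\ell$ exactly when $f(a)=f(b)$. Call such
a chord \emph{horizontal}. Its \emph{level} is $f(a)\in\R P^1$, and its
\emph{trace} is the point of $\R\ell$ on the line $ab$. If the level is a
regular value of $f$, give the chord the \emph{weight}
\[
\eps(a)\eps(b)\quad\text{if $a$ and $b$ are real},
\qquad\qquad -1\quad\text{if $b=\bar a$}.
\]

Cut $\R P^1$ into open arcs by a nonempty finite set $V$ containing all real
critical values of $f$. Over each arc $f$ is a trivial covering, and
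conjugation permutes its sheets. So the horizontal chords over the arc form
finitely many families, each of constant weight. The trace of a family is a
smooth path in $\R\ell$, parametrized by the level.

This path extends continuously to the ends of the arc. Indeed, at an end $a$
and $b$ tend to some points $p$ and $q$ of one fiber. The line $ab$ tends to
the line $pq$ if $p\ne q$. If $p=q$, it tends to the tangent line at $p$,
because $A$ is nonsingular. In both cases the limit line meets $\ell$ in a
single point, which depends only on $\{p,q\}$.

Let $Z$ be the sum of all these paths multiplied by their weights. It is a
1-chain in the circle $\R\ell$. The theorem will follow from three lemmas.

\begin{lem}\label{cycle}
The chain $Z$ is a cycle.
\end{lem}

\begin{proof}
Fix $s\in V$ and points $p,q\in f^{-1}(s)$, possibly equal. It suffices to show
that the families tending to $\{p,q\}$ have the same total weight on the two
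sides of $s$.

A fiber close to $f^{-1}(s)$ has $m_p$ points near $p$, where $m_p$ is the
multiplicity of $f$ at $p$. If $p$ is real, the signs $\eps$ of the real points
among them add up to the local degree $e_p$ of $f\colon\R A\to\R P^1$ at $p$
(which is $0$ at an extremum and $\pm1$ otherwise). Neither $m_p$ nor $e_p$
depends on the side. A limit of chords is of one of three kinds.
\begin{enumerate}
\item The points $p$ and $q$ are distinct and lie on one component of $\R A$.
The total weight is $e_pe_q$.
\item The points $p$ and $q$ are distinct and conjugate. The total weight is
$-m_p$.
\item The point $p=q$ is real. The $m_p$ points near it are $r$ real points,
with signs $\eps_1,\dots,\eps_r$, and $(m_p-r)/2$ conjugate pairs. The total
weight is
\[
\sum_{j<k}\eps_j\eps_k-\frac{m_p-r}2
=\frac{e_p^2-r}2-\frac{m_p-r}2=\frac{e_p^2-m_p}2 .
\]
\end{enumerate}
In each case the answer is the same on both sides.
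\end{proof}

\begin{lem}\label{sign}
Let a horizontal chord have level outside $V$ and a generic point $c$ as its
trace. Then the path of its family passes through $c$ with nonzero velocity,
and the local writhe of the chord is its weight times the sign of this
velocity.
\end{lem}

\begin{proof}
Rotations of $(x_0,x_1)$ and of $(x_2,x_3)$ preserve all our orientations. So
we may assume that the level is $x=0$ and that $c=(0:0:0:1)$. Then
$p_c(x,y,z)=(x,y)$. The branches of $\C A$ at the ends $a$, $b$ of the chord
are graphs of holomorphic maps $u_j(x)=(y_j(x),z_j(x))$, $j=1,2$.

For real $x$ put $\delta=u_2-u_1$ if $a$ and $b$ are real, and $\delta=\im u_1$
if $b=\bar a$. The trace is the direction of the vector $\delta(x)\in\R^2$, so
its velocity is a positive multiple of $D=\det(\delta,\delta')$. From now on
everything is evaluated at $x=0$. The vector $\delta$ is nonzero and its first
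coordinate vanishes. The first coordinate of $\delta'$ does not vanish, since
the projected branches have different slopes $y_1'$ and $y_2'$. Hence $D\ne0$.

If $a$ and $b$ are real, take $v=\eps(a)(1,u_1')$ and $w=\eps(b)(1,u_2')$.
Since $b-a=(0,\delta)$, we get
\[
\det(v,\,b-a,\,w)=\eps(a)\eps(b)\,D .
\]

If $b=\bar a$, name the ends so that $\im z_1>0$. Then $\R L$ is oriented by
$\partial_z$. The projected branch through $a$ is oriented by the vectors
$(1,y_1')$ and $(i,iy_1')$. In the coordinates $(\re x,\im x,\re y,\im y)$, the
frame made of $\partial_x$, $\partial_y$ and these two vectors has determinant
\[
\det\begin{pmatrix}
1&0&0&0\\
0&0&1&0\\
1&0&\re y_1'&\im y_1'\\
0&1&-\im y_1'&\re y_1'
\end{pmatrix}=\im y_1' .
\]
So the prescribed orientation of $\R P^2$ is that of $(\partial_x,\partial_y)$
multiplied by the sign of $\im y_1'$, and this sign is the local writhe. It is
the sign of $-D=\im z_1\cdot\im y_1'$.
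\end{proof}

\begin{lem}\label{stable}
Let $c$ be generic for $A$. If $c'$ is close enough to $c$ and $\C A'$ is
$C^1$-close enough to $\C A$, then $c'$ is generic for $A'$ and
$\slk(A',c')=\slk(A,c)$.
\end{lem}

\begin{proof}
Identify $\C A'$ with $\C A$ by the nearest point map of the Fubini--Study
metric, which commutes with conjugation. Then $p_{c'}$ becomes a $C^1$-small
perturbation of $p_c$ commuting with conjugation. Consider the pairs of
distinct points with equal images under $p_{c'}$. There are none near the
diagonal, since $p_c$ is an immersion. Near each such pair for $p_c$ there is
exactly one, again transversal, by the implicit function theorem. By
compactness there are no others. Thus $c'$ is generic.

By uniqueness, conjugation fixes both points of a new pair, or exchanges them,
exactly when it does so for the old pair. Hence chords correspond to chords.
Their local writhes agree, being signs of nonzero determinants that vary
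continuously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_0\ne c_1$ be generic for $A$. By Lemma \ref{stable} we may move them
slightly. First move $c_1$ so that $p_{c_0}(c_1)$ is off the plane curve
$p_{c_0}(\C A)$. Then the line $\ell=c_0c_1$ misses $\C A$, and we can form the
chain $Z$. Next slide $c_0$ and $c_1$ along $\R\ell$ off a finite set, namely
the ends of the paths and the traces of the horizontal chords with level in
$V$.

Every chord whose line passes through $c_j$ is horizontal with trace $c_j$, so
these chords correspond bijectively to the passages of the paths through $c_j$.
By Lemma \ref{sign}, $\slk(A,c_j)$ is the algebraic number of times that $Z$
passes through $c_j$. By Lemma \ref{cycle}, this number is the degree of $Z$,
that is, its class in $H_1(\R\ell)=\mathbb Z$. Therefore
\[
\slk(A,c_0)=\deg Z=\slk(A,c_1),
\]
and we may write $\slk(A)$ for the common value.

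Now let $A_t$ be a rigid isotopy. For any $t_0$, choose a point generic for
$A_{t_0}$. Lemma \ref{stable} shows that $\slk(A_t)=\slk(A_{t_0})$ for $t$ near
$t_0$. So $\slk(A_t)$ is locally constant, and hence constant.
\end{proof}

\section{Two by-products}

First, we have obtained a formula that involves no plane diagram. Write the
points of $\R\ell$ as $(0:0:\cos\varphi:\sin\varphi)$ with
$\varphi\in\R/\pi\mathbb Z$. For any real line $\ell$ that misses $\C A$ and
contains a generic point,
\[
\slk(A)=\frac1\pi\int_Z d\varphi .
\]
Thus the self-linking number is the weighted number of half-turns made by the
horizontal chords while a plane goes once around the pencil.

Second, for an oriented link there is a version of the invariant in which
crossings of different components are counted too \cite{V2}. To prove its
invariance, admit every pair of distinct real points as a chord, and drop the
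requirement of a common component in case (1) of the proof of Lemma
\ref{cycle}. The rest of the argument is unchanged.

\begin{thebibliography}{MO}

\bibitem[AK]{AK} D.~Agostini and M.~Kummer, \emph{Ulrich sheaves, the
arithmetic writhe and algebraic isotopies of space curves}, Geom. Topol.
\textbf{30} (2026), 1155--1201; arXiv:2307.07543.

\bibitem[CD]{CD} S.~Chmutov and S.~Duzhin, \emph{The Kontsevich integral},
arXiv:math/0501040.

\bibitem[D]{D} Yu.~V.~Drobotukhina, \emph{An analogue of the Jones polynomial
for links in $\R P^3$ and a generalization of the Kauffman--Murasugi theorem},
Leningrad Math. J. \textbf{2} (1991), 613--630.

\bibitem[E]{E} T.~Ekholm, \emph{The complex shade of a real space and its
applications}, arXiv:math/0104060.

\bibitem[H]{H} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[K]{K} M.~Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet
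Math. \textbf{16}, Part~2 (1993), 137--150.

\bibitem[MO]{MO} G.~Mikhalkin and S.~Orevkov, \emph{Maximally writhed real
algebraic links}, arXiv:1710.00013.

\bibitem[O]{O} S.~Yu.~Orevkov, \emph{Link theory and oval arrangements of real
algebraic curves}, Topology \textbf{38} (1999), 779--810.

\bibitem[V1]{V1} O.~Viro, \emph{Self-linking number of a real algebraic link},
arXiv:alg-geom/9410030.

\bibitem[V2]{V2} O.~Viro, \emph{Encomplexing the writhe}, Amer. Math. Soc.
Transl. Ser.~2 \textbf{202} (2001), 241--256; arXiv:math/0005162.

\end{thebibliography}

\end{document}
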